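# The Jacobi MIMO channel without the Jacobi density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dar, Feder and Shtaif determined the ergodic capacity and the diversity–multiplexing tradeoff of the channel given by a corner of a Haar unitary matrix. Their proofs rest on the joint eigenvalue density of the Jacobi ensemble and on the Zheng–Tse analysis of Rayleigh fading. We prove both results without either tool. The capacity formula follows from Lagrange interpolation and integration by parts in one variable. The tradeoff follows from the fact that Gaussian elimination preserves volume.

## 1. Results and previous work

Let $H$ be the upper left $q\times p$ corner of a Haar unitary $m\times m$ matrix $U$. In the notation of [1], $p=m_t$ and $q=m_r$. Over a block of length $l$ the channel is
$$Y=\sqrt\rho\,HX+N,\qquad X\in\mathbb C^{p\times l}.$$
The noise $N$ is *Gaussian*, meaning that its entries are independent $\mathcal{CN}(0,1)$. Only the receiver knows $H$. Put
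$$n=\min(p,q),\qquad k=(p+q-m)^+,\qquad D=\det(I+\rho H^*H).$$
We write $\lambda_1(B)\ge\lambda_2(B)\ge\cdots$ for the squared singular values of a matrix $B$, and $\lambda_i=\lambda_i(H)\in[0,1]$.

The paper [1] has two principal results, and we prove both.

### Capacity

The ergodic capacity is the maximum of $\mathbb E\log\det(I+\rho HQH^*)$ over $Q\succeq0$ with $Q_{ii}\le1$ [2]. This function of $Q$ is concave, increasing and invariant under unitary conjugation. Averaging $Q$ over conjugations shows that $Q=I$ is optimal. The capacity is therefore $\mathbb E\log D$.

**Theorem A** ([1, Theorem 1]). *Suppose $p+q\le m$. Put $\alpha=|p-q|$, $\beta=m-p-q$ and $w(t)=t^\alpha(1-t)^\beta$. Let $\varphi_0,\varphi_1,\dots$ be the orthonormal polynomials for $w$ on $[0,1]$. For every continuous $f$,*
$$\mathbb E\sum_{i=1}^n f(\lambda_i)=\int_0^1 f(t)\sum_{j=0}^{n-1}\varphi_j(t)^2\,w(t)\,dt .$$
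*The choice $f(t)=\log(1+\rho t)$ gives the ergodic capacity.*

This is the formula of [1], because $\varphi_j(t)^2=P_j^{(\alpha,\beta)}(1-2t)^2/b_j$, where
$$b_j=\frac{(j+\alpha)!\,(j+\beta)!}{(2j+\alpha+\beta+1)\,j!\,(j+\alpha+\beta)!}$$
is the classical squared norm of the shifted Jacobi polynomial.

### Tradeoff

Let $d$ be the piecewise linear function with $d(j)=(p-j)(q-j)$ for $j=0,\dots,n$, and $d=0$ beyond $n$. A *code* is a list of at least two equally likely words $X$ with average energy $\|X\|_F^2$ at most $pl$. The codes we construct have all entries in the unit disc. Our results therefore hold under either the total or the per-mode power constraint.

Positive constants $c,C$ may change from line to line. They depend only on $m,p,q,l,r,\theta$.

**Theorem B** ([1, Theorems 4 and 5]). *Let $\rho\ge2$ and $M=\max(2,\lceil\rho^{lr}\rceil)$.*

1. *If $k\le r\le n$, $l\ge p+q-1$ and $0<\theta<1$, some code with $M$ words has error probability at most $C\rho^{-\theta d(r)}$.*
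2. *If $k\le r\le n$, every code with at least $M$ words has error probability at least $c\rho^{-d(r)}$.*
3. *If $0\le r<k$ and $l(k-r)>k(p-k)$, there is $\varepsilon>0$ such that, for large $\rho$, some code with $M$ words has error probability at most $\exp(-\rho^\varepsilon)$.*

A family of codes with multiplexing gain $r$ eventually has at least $\rho^{lx}$ words for each $x<r$, and $d$ is continuous. So for $k=0$, parts 1 and 2 give the optimal tradeoff $d^*=d$ on $[0,n]$. This is Theorem 4 of [1].

For $k>0$ they give $d^*(r)=d(r)$ when $r>k$. This equals the tradeoff of a $(p-k)\times(q-k)$ channel at $r-k$. Part 3 gives $d^*(r)=\infty$ when $r<k$, with an explicit form of the assumption in [1] that "$l$ is very large". This is Theorem 5 of [1].

The endpoint $r=k>0$ needs care. Theorem B confirms the value $d(k)$ stated in [1] at rate $k\log\rho$. That value can fail if the rate is allowed to fall short by $o(\log\rho)$. For $m=p=q=1$, a square grid of about $\rho/\log^2\rho$ points has infinite diversity, although $d(1)=0$.

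### Previous proofs

The simplest proof of Theorem A that I know is the standard one, which has three stages:

1. Find the matrix density of $H^*H$.
2. Change variables to eigenvalues and eigenvectors, obtaining a density proportional to $\prod_i w(\lambda_i)\prod_{i<j}(\lambda_i-\lambda_j)^2$.
3. Integrate out $n-1$ eigenvalues using determinant identities.

The paper [1] quotes the outcome of the first two stages from [3, 4] and carries out the third as in [2]. Forrester [5] gives three derivations of the joint density. The later capacity formula of Nafkha and Demni [6] also starts from it.

For the tradeoff, [1] compares the joint density with the Wishart density. It then imports from Zheng and Tse [7] the Laplace asymptotics of the outage integral, the resulting optimization and the coding bounds. For Rayleigh fading, Slock [8] replaced the eigendecomposition by an ordered LDU decomposition of the Gram matrix, so using pivoted factorizations for this problem is not new. The interpretation of $d(j)$ as the codimension of the matrices of rank $j$ is in [7].

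### What is new

The contribution is the two proofs.

* **Theorem A** is proved from the beta distribution of one diagonal entry of $H^*H$. There is no matrix density, Jacobian or Vandermonde determinant. We show directly that interpolation at the eigenvalues is, on average, orthogonal projection, and then take a trace.
* **Theorem B** is proved by elimination on a rectangular Gaussian matrix rather than on a Gram matrix. The change of variables is then a composition of shears. One negative moment of an explicit polynomial replaces the outage integral, the Laplace method and the optimization, for all rates at once. The converse is a pigeonhole argument.

Unbiasedness of interpolation at nodes with a squared-determinant density is due to Ermakov and Zolotukhin [9]. Here we prove it without knowing the density. The link between diagonal entries and divided differences is also known; see [10]. Random coding and greedy packing are standard.

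We do not recover the joint density itself. No theorem or lemma of [1] or [3]–[10] is assumed.

## 2. Preliminaries

**Gram–Schmidt.** Write an $m\times p$ Gaussian matrix as $G=VT$, where $V$ has orthonormal columns and $T$ is upper triangular with positive diagonal. Left multiplication by a unitary matrix rotates $V$ but changes neither $T$ nor the law of $G$. So $V$ is independent of $T$ and is distributed as the first $p$ columns of $U$. We may take $H$ to be the top $q$ rows of $V$.

The squared moduli of the coordinates of a uniform complex unit vector are independent exponential variables divided by their sum. They are therefore uniform on the simplex.

**The case $k>0$.** We repeat the short argument of [1]. Write
$$U=\begin{pmatrix}H&*\\F&H'\end{pmatrix},\qquad H^*H=I-F^*F,\qquad H'H'^*=I-FF^*.$$
Since $F$ is $(p-k)\times p$, the spectrum of $F^*F$ is that of $FF^*$ with $k$ extra zeros. Hence
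$$\lambda_1=\dots=\lambda_k=1,\qquad \lambda_{k+i}=\lambda_i(H').\tag{1}$$
The corner $H'$ is $(p-k)\times(q-k)$, and its dimensions sum to at most $m$.

With $D'=\det(I+\rho H'^*H')$, we get $D=(1+\rho)^kD'$. Thus
$$\mathbb E\log D=k\log(1+\rho)+\mathbb E\log D',$$
$$\Pr\big(D<(1+\rho)^r\big)=\Pr\big(D'<(1+\rho)^{(r-k)^+}\big).$$
These are Theorems 2 and 3 of [1].

## 3. Proof of Theorem A

Replacing $U$ by $U^*$ if necessary, assume $p=n\le q$. Let $P$ be the projection of $\mathbb C^m$ onto its first $q$ coordinates, and let $u$ be the first column of $V$. Put
$$A=H^*H=V^*PV,\qquad \chi(x)=\det(xI-A),\qquad \tau=A_{11}=\|Pu\|^2 .$$
The variable $\tau$ is a sum of $q$ coordinates of a uniform point of the simplex. It has the beta density, proportional to
$$t^{q-1}(1-t)^{m-q-1}=\big(t(1-t)\big)^{n-1}w(t).$$

**Step 1. The conditional mean of $\chi(x)$ is affine in $\tau$.** For real $x$,
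$$\det\big(G^*(xI-P)G\big)=|\det T|^2\,\chi(x).$$
The left side is a Hermitian form in the first column of $G$. Its average over the other columns is a Hermitian form invariant under $U(q)\times U(m-q)$. The matrix of that form is therefore a linear combination of $I$ and $P$.

Now condition both sides on $u$, which is independent of $T$, of the length of the first column, and of the other columns. We obtain
$$\mathbb E\big(\chi(x)\mid u\big)=a(x)+b(x)\tau$$
for some polynomials $a,b$.

**Step 2. Integration by parts.** For a polynomial $g(t)$, let
$$\delta(g)=\sum_{i=1}^n\frac{g(\lambda_i)}{\chi'(\lambda_i)}$$
be its divided difference at the eigenvalues, extended by continuity when some coincide. The Hermite–Genocchi formula of elementary interpolation theory says that
$$\delta(g)=\frac1{(n-1)!}\,\mathbb E_s\,g^{(n-1)}\Big(\sum_i s_i\lambda_i\Big),$$
where $s$ is uniform on the simplex. (For $g=t^{n-1+j}$, both sides are the sum of all monomials of degree $j$ in the $\lambda_i$. For lower powers both vanish.)

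Given $A$, the sum $\sum s_i\lambda_i$ is distributed as $v^*Av$ for an independent uniform unit vector $v\in\mathbb C^n$. The law of $A$ is invariant under unitary conjugation, so $(\chi,v^*Av)$ has the law of $(\chi,\tau)$. By Step 1,
$$\mathbb E\big(\chi(x)\delta(g)\big)=c\int_0^1 g^{(n-1)}(t)\,\big(a(x)+b(x)t\big)\big(t(1-t)\big)^{n-1}w(t)\,dt .$$

Integrate by parts $n-1$ times. The factor $(t(1-t))^{n-1}$ kills all boundary terms and ensures that the resulting derivative is divisible by $w$. That derivative has degree at most $n+\deg w$ in $t$. Hence
$$\mathbb E\big(\chi(x)\delta(g)\big)=\int_0^1 g(t)L(x,t)w(t)\,dt,\tag{2}$$
where $L$ is a polynomial, independent of $g$, with $\deg_tL\le n$.

**Step 3. Mean interpolation is orthogonal projection.** Write $\chi(x)=\sum_j\chi_jx^j$ and $L(x,t)=\sum_jL_j(t)x^j$. Then (2) reads
$$\mathbb E\,\delta(\chi_j\,g)=\int_0^1L_j\,g\,w\,dt\qquad\text{for every polynomial }g.\tag{3}$$
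Since $\chi$ vanishes at the eigenvalues, $\delta(\chi g)=0$. Applying (3) to $t^jg$ and summing over $j$ gives $\int L(t,t)g(t)w(t)\,dt=0$ for all $g$. Thus $L(t,t)=0$.

Let $\mathcal P$ be the space of polynomials of degree less than $n$. Let $\mathcal Ig\in\mathcal P$ be the remainder of $g$ modulo $\chi$, that is, its interpolant at the eigenvalues. Lagrange's formula is
$$\mathcal Ig(x)=\delta\Big(g(t)\,\frac{\chi(x)-\chi(t)}{x-t}\Big).$$
Applying (3) to $g(t)(x^j-t^j)/(x-t)$ and summing gives
$$\mathbb E\,\mathcal Ig(x)=\int_0^1 g(t)\,\frac{L(x,t)-L(t,t)}{x-t}\,w(t)\,dt .$$
The fraction is a polynomial. Because $L(t,t)=0$, its degree in $t$ is less than $n$. So $\mathbb E\,\mathcal Ig=0$ when $g$ is orthogonal to $\mathcal P$ in $L^2(w)$. Also $\mathcal Ig=g$ when $g\in\mathcal P$. Therefore
$$\mathbb E\,\mathcal Ig=\Pi g,$$
where $\Pi$ is the orthogonal projection onto $\mathcal P$.

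**Step 4. Take the trace.** The operator $h\mapsto\mathcal I(th)$ on $\mathcal P$ is the companion matrix of $\chi$. So for a polynomial $f$, the operator $h\mapsto\mathcal I(fh)$ has trace $\sum_if(\lambda_i)$. Its mean is $h\mapsto\Pi(fh)$, whose trace is
$$\sum_{j<n}\int_0^1 f\,\varphi_j^2\,w\,dt.$$
This proves the theorem for polynomials. Uniform approximation extends it to continuous $f$. ∎

## 4. Proof of Theorem B

### 4.1 Gaussian elimination

The $i$th *hook* of a $q\times p$ matrix consists of position $(i,i)$, the positions to its right and the positions below it. Its size is $h_i=p+q-2i+1$, for $1\le i\le n$. Put
$$h_{n+1}=0,\qquad \gamma_j=h_j-h_{j+1}>0,\qquad a_i(x)=\min\big(1,(i-x)^+\big).$$
The hooks after the $j$th tile a $(q-j)\times(p-j)$ rectangle. This and summation by parts give, for $x\ge0$,
$$d(x)=\sum_{i=1}^nh_i\,a_i(x)=\sum_{j=1}^n\gamma_j\,(j-x)^+.\tag{4}$$

Let $e_j(B)$ be the sum of the squared moduli of the $j\times j$ minors of $B$. By Cauchy–Binet, it is the $j$th elementary symmetric function of the $\lambda_i(B)$. Define
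$$W(B)=\prod_{j=1}^ne_j(B)^{\gamma_j}.$$

**Lemma 1.** *Let $B$ be a Gaussian $q\times p$ matrix.*

*(a) $\mathbb E\,W(B)^{-\theta}<\infty$ for $0<\theta<1$.*

*(b) If $1\ge t_1\ge\dots\ge t_n>0$, then $\Pr(\lambda_i(B)\le t_i\text{ for all }i)\ge c\prod_i t_i^{h_i}$.*

*Proof.* One step of elimination writes
$$\begin{pmatrix}\omega&\eta\\ \xi&S\end{pmatrix}=\begin{pmatrix}\omega&\eta\\ \xi&\xi\eta/\omega\end{pmatrix}+\begin{pmatrix}0&0\\0&S-\xi\eta/\omega\end{pmatrix}.$$
Record the hook $(\omega,\eta,\xi)$ and continue with $S-\xi\eta/\omega$. This produces hooks $z_i\in\mathbb C^{h_i}$, pivots $\omega_i$, and a decomposition $B=R_1+\dots+R_n$ into matrices of rank one. The leading $j\times j$ minor of $B$ is $\omega_1\cdots\omega_j$.

Each step translates some coordinates by a function of the others. So, apart from null sets, $B\mapsto(z_1,\dots,z_n)$ is a volume-preserving bijection.

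Write $|z|$ for the maximum norm. Call $B$ *pivoted* if $|\omega_i|=|z_i|>0$ for all $i$. In that case the entries of $R_i$ have modulus at most $|z_i|$. Also, each step at most doubles the largest modulus of an entry, so $\|B\|_F^2\ge c\sum_i|z_i|^2$.

(a) Every matrix of full rank becomes pivoted after permuting its rows and columns: at each step choose a largest remaining entry as pivot. Permutations preserve $W$ and the Gaussian law, so it suffices to integrate over pivoted matrices. For these,
$$W(B)\ge\prod_j|\omega_1\cdots\omega_j|^{2\gamma_j}=\prod_i|z_i|^{2h_i}.$$
Consequently
$$\mathbb E\,W(B)^{-\theta}\le C\prod_i\int_{\mathbb C^{h_i}}|z|^{-2\theta h_i}e^{-c|z|^2}\,dz.$$
Each integral is finite, since $2\theta h_i$ is less than the real dimension $2h_i$.

(b) Consider the pivoted matrices with $|z_i|^2\le t_i/(n^2pq)$ for all $i$. By scaling each hook, their volume is $c\prod t_i^{h_i}$. For such a matrix,
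$$\|B-(R_1+\dots+R_{i-1})\|\le\sum_{j\ge i}\|R_j\|\le\sqrt{t_i}.$$
The subtracted matrix has rank less than $i$, so $\lambda_i(B)\le t_i$. In particular $\|B\|\le1$, and there the Gaussian density is bounded below. ∎

**Lemma 2.** *Part (a) holds for $H$. So does part (b), provided $t_i=1$ for $i\le k$.*

*Proof.* The top $q$ rows of $G$ form a Gaussian matrix $B=HT$. Thus $\lambda_i(B)\le\|T\|^2\lambda_i$. Since $\sum_j j\gamma_j=pq$, we get $W(B)\le\|T\|^{2pq}W(H)$. By independence,
$$\mathbb E\,\|T\|^{-2pq\theta}\cdot\mathbb E\,W(H)^{-\theta}\le\mathbb E\,W(B)^{-\theta}<\infty,$$
which proves (a).

For (b), first let $k=0$. The other $m-q\ge p$ rows of $G$ form a matrix $B'$ independent of $B$, and $B'^*B'\succeq I$ with positive probability. On that event $T^*T=G^*G\succeq I$, so $\lambda_i\le\lambda_i(B)$. Now apply Lemma 1(b).

If $k>0$, use (1) and apply the case just proved to $H'$. Its hooks have sizes $h_{k+1},\dots,h_n$. ∎

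### 4.2 Achievability

Choose all entries of all $M$ words independently and uniformly in the unit disc, and decode by maximum likelihood. Given $H$, a competing word at difference $\Delta$ beats the transmitted word with probability at most
$$\exp\big(-\rho\|H\Delta\|_F^2/4\big).\tag{5}$$
The density of $\Delta/2$ is bounded and has bounded support. It is therefore at most $C$ times the density of a Gaussian $p\times l$ matrix $Z$. So the mean of (5) is at most
$$C\,\mathbb E_Z\exp(-\rho\|HZ\|_F^2)=CD^{-l}.$$
Write $D=\rho^x$, where $x\ge0$ depends on $H$. By the union bound, the mean error probability given $H$ is at most
$$\min(1,CMD^{-l})\le C\rho^{-l(x-r)^+}.$$

Since $D=\sum_{j=0}^n\rho^je_j(H)$, we have $e_j(H)\le\rho^{x-j}$. Also $e_j(H)\le2^n$. Thus $e_j(H)\le2^n\rho^{-(j-x)^+}$, and (4) gives
$$W(H)\le C\rho^{-d(x)}.$$
The slopes of $d$ lie in $[-h_1,0]$, and $l\ge h_1$. Hence $l(x-r)^+\ge d(r)-d(x)$, and
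$$\rho^{-l(x-r)^+}\le\rho^{-\theta l(x-r)^+}\le\rho^{-\theta d(r)}\rho^{\theta d(x)}\le C\rho^{-\theta d(r)}\,W(H)^{-\theta}.$$
Average over $H$ using Lemma 2. Some code does at least as well as the average, which proves part 1.

### 4.3 Converse

Take any code with $M'\ge M$ words. By Lemma 2 and (4), the event
$$\lambda_i\le\rho^{-a_i(r)}\quad\text{for all }i$$
has probability at least $c\rho^{-d(r)}$. The lemma applies because $a_i(r)=0$ for $i\le k$. It suffices to show that the error probability is at least $c$ for every $H$ in this event.

Put $s_i=\rho^{(1-a_i(r))/2}\ge1$, so that $\prod_is_i^{2l}=\rho^{lr}\le M'$. More than half the words, and hence at least two, have energy at most $2pl$. Express their noiseless outputs $\sqrt\rho HX$ in a left singular basis of $H$. Row $i$ has norm at most $Cs_i$ for $i\le n$, and any further rows vanish. These outputs therefore lie in a real box with $2l$ sides of length $Cs_i$ for each $i$.

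Cut each such side into $\lceil s_i/4\rceil$ equal parts. The resulting cells have diameter at most $C$. The number of parts is $1$ if $s_i\le4$, and at most $s_i/2$ otherwise. So there is either one cell or at most $M'/4$ cells.

Pair up the words within each cell, leaving at most one unpaired per cell. In either case at least $M'/4$ words are paired. The two words of a pair give Gaussian output densities $f_1,f_2$ whose means are at distance at most $C$. For any decoder, their two error probabilities sum to at least $\int\min(f_1,f_2)\ge c$. Summing over the pairs and dividing by $M'$ proves part 2.

### 4.4 Infinite diversity below $k$

Put $\nu=k(l-p+k)$. The hypothesis of part 3 says that $\nu>lr$, and in particular $l>p-k$. Choose $\theta<1$ with $\theta^2\nu>lr$.

Call a $p\times l$ matrix $\Delta$ *bad* if its entries have modulus at most $2$ and $\lambda_{p-k+1}(\Delta)\le\rho^{-\theta}$. A bad matrix satisfies $e_j(\Delta)\le C\rho^{-\theta(j-p+k)^+}$. By (4) for $p\times l$ matrices at $x=p-k$, it satisfies $W(\Delta)\le C\rho^{-\theta\nu}$.

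The Gaussian density is bounded below on bounded sets. So Lemma 1(a) and Markov's inequality show that the bad set has volume at most $C\rho^{-\theta^2\nu}$.

Choose words greedily among the matrices with entries in the unit disc, avoiding bad differences. Each word excludes volume at most $C\rho^{-\theta^2\nu}$. For large $\rho$ we can therefore choose $M$ words.

By (1), $H^*H\succeq J$ for some orthogonal projection $J$ of rank $k$. If $\Delta$ is a difference of two words, then $\Delta-J\Delta$ has rank at most $p-k$. Hence
$$\|H\Delta\|_F^2\ge\|J\Delta\|^2\ge\lambda_{p-k+1}(\Delta)>\rho^{-\theta}.$$
By (5), the error probability is at most $M\exp(-\rho^{1-\theta}/4)$ for every $H$. This proves part 3 for any $0<\varepsilon<1-\theta$. ∎
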